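# The sectional genus and the irregularity of polarized manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be an ample line bundle on a complex projective manifold $X$ of dimension $n$. Fujita conjectured that $g(X,L)\ge q(X)$. We prove this for every threefold that is not of general type, and for every $X$ with $n\ge 3$ whose Albanese image has dimension at most two. Nothing is assumed about $L^n$ or $h^0(L)$. The main tool is the inequality $K_XL^{n-1}\ge\frac{n+1}{n}\,\varepsilon(L)^{n-1}(q(X)-n)$, valid in all dimensions when $K_X$ is pseudoeffective, where $\varepsilon(L)$ is the Seshadri constant at a very general point.

## Introduction

The sectional genus of a polarized manifold $(X,L)$ of dimension $n$ is the integer given by
$$2g(X,L)-2=(K_X+(n-1)L)L^{n-1}.$$
If $L$ is spanned, it is the genus of a curve section, and the Lefschetz theorem gives $g(X,L)\ge q(X)$, where $q(X)=h^1(\mathcal O_X)$. Fujita conjectured the same inequality for every ample $L$ ([Fj2, (13.7)], [BS, Question 7.2.11]). Fukuma proved it in the following cases:

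- $n=2$, and either $\kappa(X)\le1$ or $h^0(L)>0$ [Fk1];
- the Albanese image is a curve, or $\kappa(X)\in\{0,1\}$ and $L^n\ge2$ [Fk2];
- $n=3$ and $h^0(L)\ge2$ [Fk4].

Let $W$ be the image of the Albanese map of $X$, and let $\kappa(W)$ be the Kodaira dimension of a resolution of $W$. We prove the following.

*If $n\ge3$ and $\kappa(W)\le2$, then $g(X,L)\ge q(X)$, except possibly when $L^n=1$ and $\dim W\ge4$.*

This settles the conjecture for threefolds that are not of general type, and for manifolds with $n\ge 3$ and $\dim W\le2$. We do not obtain the conjecture in full generality; see (5.4).

Section 1 collects the known facts that we use. In Section 2 we bound $K_XL^{n-1}$ from below in terms of $q(X)$ and $\varepsilon(L)$. For pseudoeffective $K_X$ this gives the conjecture, whatever $W$ is, as soon as $\varepsilon(L)^{n-1}\ge 2n/(n+1)$. The comparison of degrees made there is modelled on Arakelov's Wronskian argument [Ar], and barycenter estimates like (2.3) are familiar from K-stability (cf. [AZ]). In Section 3 we deduce the inequality for surfaces that is needed later; it was conjectured in [Fk3]. In Section 4 we push the class $L^{n-1}$ forward to a surface and use the positivity of relative adjoint divisors, as Fukuma did over curves in [Fk2]. Section 5 treats the case $L^n=1$, $\dim W=3$.

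## 1. Preliminaries

A manifold is a smooth connected complex projective variety. A fibration is a surjective morphism with connected fibers onto a normal variety. Line bundles are written additively, and $\equiv$ stands for numerical equivalence. The trivial divisor on a point counts as nef.

**Definition 1.1.** For a nef line bundle $L$ on a manifold $X$ we put
$$\varepsilon(L;x):=\inf_{C\ni x}\frac{LC}{\operatorname{mult}_xC},\qquad \varepsilon(L):=\sup_{x\in X}\varepsilon(L;x),$$
where $C$ runs over irreducible curves.

**Remark 1.2.** Let $L$ be ample. The sets $\{x:\varepsilon(L;x)>c\}$ are Zariski open, so $\varepsilon(L;x)=\varepsilon(L)$ holds exactly on a countable intersection of dense open sets. If $0<c<\varepsilon(L;x)$, then $kL$ separates $\lfloor ck\rfloor$-jets at $x$ for $k\gg0$. Also $\varepsilon(L)^n\le L^n$. See [La, §5.1].

**Proposition 1.3.** *Let $(X,L)$ be a polarized manifold of dimension $n\ge 1$.*

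1. *$g(X,L)\ge0$.*
2. *$K_X+(n+1)L$ is nef, and $K_X+nL$ is nef unless $(X,L)\simeq(\mathbb P^n,\mathcal O(1))$.*
3. *If $X$ has a fibration onto a smooth curve $C$, then $g(X,L)\ge g(C)$.*

*Proof.* See [Fj1] for (1) and (2), and [Fk2, Theorem 1.2.1] for (3). $\square$

**Proposition 1.4.** *Let $(X,L)$ be a polarized manifold with $K_X$ pseudoeffective. For $s\gg0$, the restriction of $\Omega_X$ to a general complete intersection curve of members of $|sL|$ is nef.*

*Proof.* See [Mi, §8]. $\square$

Given local coordinates $z_1,\dots,z_n$ centered at $x\in X$, we order the monomials $z^\beta$ by total degree and then lexicographically. For a nonzero section $s$ of a line bundle, $\nu(s)\in\mathbb N^n$ denotes the exponent of the smallest monomial in its Taylor series.

**Proposition 1.5.** *Let $M$ be ample and put $A_k:=\nu(H^0(kM)\setminus\{0\})$. Then $\#A_k=h^0(kM)$, and the closure $\Delta(M)$ of $\bigcup_k\frac1kA_k$ is a compact convex set of volume $M^n/n!$. The mean of the points of $\frac1kA_k$ tends to the barycenter of $\Delta(M)$.*

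*Proof.* The unimodular map $\beta\mapsto(|\beta|,\beta_1,\dots,\beta_{n-1})$ turns $\nu$ into a flag valuation on the blowing-up of $x$, so the first two assertions follow from [LM, §1 and Theorem 2.3]. They show that $A_k$ omits only $o(k^n)$ lattice points of $k\Delta(M)$, which gives the last one. $\square$

**Proposition 1.6.** *Let $S$ be a smooth projective surface.*

1. *Let $(C_t,x_t)$ be an irreducible family of pointed integral curves on $S$ such that the $x_t$ are dense in $S$ and $\operatorname{mult}_{x_t}C_t\ge m\ge2$. Then $C_t^2\ge m(m-1)+1$.*
2. *Let $S\to B$ be a fibration onto a curve, with general fiber of genus $h\ge1$. Then $q(S)\le g(B)+h$. If the fibration is relatively minimal, then $K_{S/B}$ is nef.*

*Proof.* For (1) see [Xu, Lemma 1] or [KSS, Theorem A]. For (2) see [Ar] and [Be]; when $h=1$, nefness follows from Kodaira's canonical bundle formula. $\square$

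**Proposition 1.7.** *Let $X\to Y$ be a fibration between manifolds, and let $D$ be an effective $\mathbb Q$-divisor such that $(X,D)$ is klt. If $K_X+D$ is pseudoeffective on a very general fiber, then $K_{X/Y}+D$ is pseudoeffective.*

*Proof.* See [BP], [PT, §4] and [CP, §3]. $\square$

**Proposition 1.8.** *Let $W$ be a subvariety of an abelian variety $A$, and let $A_0$ be the identity component of its stabilizer. Then $W/A_0\subset A/A_0$ has dimension $\kappa(W)$, and it is a point or of general type.*

*Proof.* See [U, Theorem 10.9]. $\square$

**Proposition 1.9.** *Let $\pi:V\to Z$ be an equidimensional projective fibration between normal varieties, and let $L$ be a $\pi$-ample line bundle. If the general polarized fiber is $(\mathbb P^r,\mathcal O(1))$, then $(V,L)\simeq(\mathbb P_Z(\mathcal E),\mathcal O(1))$ for a vector bundle $\mathcal E$ on $Z$.*

*Proof.* See [AD, Proposition 4.10]. $\square$

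## 2. A lower bound for $K_XL^{n-1}$

**Theorem 2.1.** *Let $X$ be a manifold of dimension $n\ge2$ with $K_X$ pseudoeffective, and let $L$ be a nef and big line bundle on $X$. Then*
$$K_XL^{n-1}\ge\frac{n+1}{n}\,\varepsilon(L)^{n-1}\,(q(X)-n).$$

We need two lemmas.

**Lemma 2.2.** *Let $\mathcal E$ be a nef vector bundle on a smooth projective curve $B_0$, and let $\delta>0$ be rational. There is a finite covering $\rho:B\to B_0$ by a smooth curve such that $\rho^*\mathcal E$ has a filtration by subbundles whose successive quotients are line bundles of degree at least $-\delta\deg\rho$.*

*Proof.* The twist of $\mathcal E^\vee$ by a $\mathbb Q$-divisor of degree $-\delta$ has negative degree, so it is not nef. Hence, for some covering $\rho$, the bundle $\rho^*\mathcal E^\vee$ has a quotient line bundle of degree less than $\delta\deg\rho$. Its dual is a line subbundle of $\rho^*\mathcal E$ of degree greater than $-\delta\deg\rho$. The quotient by this subbundle is nef, and we conclude by induction on the rank. $\square$

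**Lemma 2.3.** *Let $n\ge2$ and $\varepsilon>0$. Let $\Delta\subset\mathbb R_{\ge0}^n$ be a compact convex set of volume $d/n!$ that contains the simplex $\{u\in\mathbb R^n_{\ge0}:\sum u_i\le\varepsilon\}$. Then every coordinate of the barycenter of $\Delta$ is at most $d/((n+1)\varepsilon^{n-1})$.*

*Proof.* Fix $i$. Let $\phi(s)$ be the volume of the slice $\Delta\cap\{u_i=s\}$, and let $[0,T]$ be the range of $u_i$ on $\Delta$. Put $l:=d/\varepsilon^{n-1}$ and
$$\phi_0(s):=\frac{\varepsilon^{n-1}}{(n-1)!}\max\{1-s/l,\,0\}^{n-1}.$$
Then $\int_0^\infty\phi=\int_0^\infty\phi_0$ and $\phi(0)\ge\phi_0(0)$. By the Brunn–Minkowski inequality, $\phi^{1/(n-1)}$ is concave on $[0,T]$.

If $T\ge l$, concavity gives $\phi\ge\phi_0$, so the two functions agree almost everywhere. If $T<l$, there is an $s_0$ such that $\phi\ge\phi_0$ for $s<s_0$ and $\phi\le\phi_0$ for $s>s_0$, and then $\int(s-s_0)(\phi-\phi_0)\,ds\le0$. In both cases the mean of $s$ with respect to $\phi$ is at most its mean with respect to $\phi_0$, which is $l/(n+1)$. $\square$

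*Proof of (2.1).* Put $q:=q(X)$. Since $K_XL^{n-1}\ge0$, we may assume $q>n$. For $H$ ample we have $\varepsilon(NL+H)\ge N\varepsilon(L)$, so by letting $N\to\infty$ we may also assume that $L$ is ample. Put $d:=L^n$ and $\varepsilon:=\varepsilon(L)$.

(2.1.1) *A class on $X\times X$.* The alternating form $(\xi,\eta)\mapsto\xi\eta L^{n-1}$ on $H^1(X,\mathbb Q)$ is nondegenerate by the hard Lefschetz theorem. Take a symplectic basis $\xi_1,\eta_1,\dots,\xi_q,\eta_q$ and set
$$P:=\sum_{i=1}^q\bigl(p_1^*\xi_i\cdot p_2^*\eta_i+p_2^*\xi_i\cdot p_1^*\eta_i\bigr)\in H^2(X\times X,\mathbb Q).$$
Up to sign, this is the tensor dual to the form. It has type $(1,1)$ because $H^{1,0}$ and $H^{0,1}$ are isotropic. Its restriction to the diagonal is $2\sum\xi_i\eta_i$, and expanding the square gives the second of the equalities
$$P|_{\mathrm{diag}}\cdot L^{n-1}=2q,\qquad P^2\cdot p_1^*L^{n-1}\cdot p_2^*L^{n-1}=-2q.$$
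For some integer $r>0$, the class $r(p_1^*L-\frac dnP)$ is the first Chern class of a line bundle on $X\times X$.

(2.1.2) *A vector bundle on a curve.* Fix a rational $\delta>0$. By (1.2), (1.4) and (2.2), there are a smooth curve $B$ and a morphism $\iota:B\to X$ with the following properties:

- $\iota_*[B]=cL^{n-1}$ for some $c>0$;
- $\varepsilon(L;\iota(b))=\varepsilon$ for very general $b\in B$;
- there is a filtration $0=\mathcal E_0\subset\dots\subset\mathcal E_n=\iota^*\Omega_X$ whose quotients $Q_i:=\mathcal E_i/\mathcal E_{i-1}$ are line bundles of degree $c\lambda_i$ with $\lambda_i\ge-\delta$.

Note that $\sum\lambda_i=K_XL^{n-1}$.

Let $\mathcal M$ be the pull-back to $X\times B$ of the line bundle in (2.1.1), and let $\Gamma\subset X\times B$ be the graph of $\iota$. Only the term containing $P^2$ contributes to $\mathcal M^{n+1}$, so
$$\mathcal M^{n+1}=-r^{n+1}\,\frac{n+1}{n}\,d^2qc,\qquad \deg\mathcal M|_\Gamma=rc\Bigl(d-\frac{2dq}{n}\Bigr).$$

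Each $M_b:=\mathcal M|_{X\times\{b\}}$ is numerically equivalent to $rL$. By Kodaira vanishing, $kM_b$ has no higher cohomology once $krL-K_X$ is ample. For such $k$, the sheaf $\mathcal V_k:=p_{2*}(k\mathcal M)$ is locally free with fibers $H^0(kM_b)$, and its rank is $N_k=d(rk)^n/n!+O(k^{n-1})$. The Riemann–Roch theorem gives $\deg\mathcal V_k=k^{n+1}\mathcal M^{n+1}/(n+1)!+O(k^n)$. Hence
$$\lim_{k\to\infty}\frac{\deg\mathcal V_k}{c\,rk\,N_k}=-\frac{dq}{n}.\tag{$*$}$$

(2.1.3) *The filtration along $\Gamma$.* Filter $\mathcal V_k$ by the order of vanishing along $\Gamma$. The conormal bundle of $\Gamma$ is $\iota^*\Omega_X$, so the $j$-th graded piece embeds in $S^j(\iota^*\Omega_X)\otimes k\mathcal M|_\Gamma$.

Let $z_1,\dots,z_n$ be a local frame of $\iota^*\Omega_X$ such that $z_1,\dots,z_i$ span $\mathcal E_i$. For $|\beta|=j$, the span of the monomials of degree $j$ that are at least $z^\beta$ does not depend on the frame. These spans filter $S^j(\iota^*\Omega_X)$ with quotients $\sum\beta_iQ_i$.

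We obtain a filtration of $\mathcal V_k$ by subbundles, indexed by $\beta\in\mathbb N^n$, whose $\beta$-th graded piece embeds in the line bundle $\sum\beta_iQ_i+k\mathcal M|_\Gamma$. Let $A_k$ be the set of $\beta$ for which this piece is nonzero. Then $\#A_k=N_k$ and
$$\deg\mathcal V_k\le kN_k\deg\mathcal M|_\Gamma+c\sum_{\beta\in A_k}\sum_{i=1}^n\beta_i\lambda_i.\tag{$**$}$$

(2.1.4) *Passing to the limit.* Choose $b\in B$ very general, so that $\varepsilon(L;\iota(b))=\varepsilon$ and none of the countably many nonzero embeddings above vanishes at $b$. Take coordinates at $\iota(b)$ whose differentials are adapted to the flag $\mathcal E_\bullet$ at $b$. A local frame of $\mathcal V_k$ adapted to the filtration restricts to a basis of $H^0(kM_b)$ whose values under $\nu$ are the distinct elements of $A_k$. Thus $A_k=\nu(H^0(kM_b)\setminus\{0\})$.

By (1.5) and (1.2), the body $\Delta:=\frac1r\Delta(M_b)$ satisfies the hypotheses of (2.3). Let $(\bar u_1,\dots,\bar u_n)$ be its barycenter. Dividing $(**)$ by $c\,rk\,N_k$ and using $(*)$ and (1.5), we get
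$$-\frac{dq}{n}\le d-\frac{2dq}{n}+\sum_{i=1}^n\bar u_i\lambda_i.$$
Since $\bar u_i\ge0$ and $\lambda_i+\delta\ge0$, (2.3) yields
$$\frac dn(q-n)\le\sum_{i=1}^n\bar u_i(\lambda_i+\delta)\le\frac{d}{(n+1)\varepsilon^{n-1}}\,(K_XL^{n-1}+n\delta).$$
The two outer terms do not depend on the choice of $B$. Letting $\delta\to0$ proves the theorem. $\square$

**Corollary 2.4.** *In the situation of (2.1), assume that $\varepsilon(L)^{n-1}\ge2n/(n+1)$. Then $K_XL^{n-1}\ge2(q(X)-n)$ and $g(X,L)\ge q(X)$.*

*Proof.* The first inequality is trivial for $q(X)\le n$ and follows from (2.1) otherwise. Since $L^n\ge\varepsilon(L)^n>1$, we have $L^n\ge 2$, and so $2g(X,L)-2\ge2(q(X)-n)+2(n-1)$. $\square$

**Remark 2.5.** Because $(1+1/n)^n\ge2$, the hypothesis of (2.4) holds whenever $\varepsilon(L)\ge2^{1/n}$.

## 3. The case of surfaces

**Proposition 3.1.** *Let $S$ be a smooth projective surface with $K_S$ pseudoeffective, and let $D$ be a nef divisor with $D^2\ge2$. Then $K_SD\ge2(q(S)-2)$. The inequality is strict if $S$ is of general type and $D^2\ge3$.*

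*Proof.* Both assertions are clear when $q(S)\le2$, so let $q(S)\ge3$. Put $\tau:=4/3$ if $D^2=2$, and $\tau:=3/2$ if $D^2\ge3$.

(I) The case $\varepsilon(D)\ge\tau$. Here (2.1) gives $K_SD\ge\frac32\tau(q(S)-2)$, which is enough.

(II) The case $\varepsilon(D)<\tau$. The Hilbert scheme has countably many components. Hence there are an integer $m\ge1$ and an irreducible family of pointed integral curves $(C,x)$, with the points $x$ dense in $S$, such that $\operatorname{mult}_xC\ge m$ and $DC<\tau m$.

Suppose that $m\ge2$. By (1.6;1) and the Hodge index theorem, $(DC)^2\ge D^2(m^2-m+1)$.

- If $D^2=2$, then $3DC\le4m-1$, which gives $2m^2-10m+17\le0$.
- If $D^2\ge3$, then $2DC\le3m-1$, which gives $3m^2-6m+11\le0$.

Neither inequality has a real solution, so $m=1$.

The curves $C$ cover a dense subset of $S$ and $D$ is big, so $DC=1$ and $C^2\ge0$. From $D^2C^2\le1$ we get $C^2=0$. Thus distinct members of the family are disjoint, and the general members are fibers of a fibration $S\to B$ onto a curve. Their genus $h$ is at least one, and it is at least two if $S$ is of general type.

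Let $N$ be the pull-back to $S$ of the relative canonical divisor of the relatively minimal model. Then $N$ is nef by (1.6;2), $K_{S/B}-N$ is effective, and $NC=2h-2$. For every $t>0$ the Hodge index theorem gives
$$(ND+t)^2\ge D^2(N+tC)^2\ge4t(h-1)D^2.$$
Letting $t\to(h-1)D^2$, we find $ND\ge(h-1)D^2$. Therefore
$$K_SD\ge2g(B)-2+(h-1)D^2\ge2(q(S)-2)+(h-1)(D^2-2)$$
by (1.6;2), and both assertions follow. $\square$

## 4. The case $\kappa(W)\le2$

In this section and the next, $(X,L)$ is a polarized manifold of dimension $n\ge3$.

**Definition 4.1.** A *model* of a fibration $f:X\to Y_0$ consists of a resolution $Y\to Y_0$ and a birational morphism $\mu:X'\to X$ from a manifold, such that $\mu$ is an isomorphism over a dense open subset of $Y_0$ and $f$ induces a morphism $f':X'\to Y$. We put $L':=\mu^*L$ and
$$\gamma:=f'_*(L'^{\,n-1}).$$
This is an integral curve class on $Y$. It has nonnegative degree on effective divisors, and for given $Y$ it does not depend on $X'$.

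**Lemma 4.2.** *Suppose that $\dim Y\ge1$. Let $t\ge0$ be an integer such that $K_F+tL_F$ is pseudoeffective for a very general fiber $F$ of $f$. Then $K_{X'/Y}+tL'$ is pseudoeffective and*
$$(K_X+tL)L^{n-1}\ge K_Y\gamma.$$
*The inequality is strict if $t>0$.*

*Proof.* As $L'$ is semiample, $tL'$ is $\mathbb Q$-linearly equivalent to a klt boundary. So (1.7) gives the first assertion, and intersecting with $L'^{\,n-1}$ gives the inequality.

Let $t>0$. Since $L'$ is big, we can write $L'\sim_{\mathbb Q}f'^*H+N$ with $H$ an ample $\mathbb Q$-divisor and $N$ effective. For small rational $s>0$, the class $tL'-sf'^*H\sim_{\mathbb Q}(t-s)L'+sN$ contains a klt boundary, and it restricts to $tL_F$ on $F$. By (1.7),
$$(K_X+tL)L^{n-1}\ge K_Y\gamma+sH\gamma.$$
Finally $H\gamma=L^{n-1}\mu_*f'^*H>0$, because $\mu_*f'^*H$ is represented by a nonzero effective divisor. $\square$

The next lemma is what allows us to apply (3.1) even when $L^n=1$. It needs $L$ to be ample, not only nef and big.

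**Lemma 4.3.**

1. *Let $\mu:X'\to X$ be a birational morphism from a manifold, let $L':=\mu^*L$, and let $M$ be a nef divisor on $X'$ with $M^2L'^{\,n-2}>0$. Assume that $MC=0$ for some complete curve $C$ disjoint from the exceptional locus of $\mu$. Then $ML'^{\,n-1}\ge2$.*
2. *If $\dim Y=2$ in (4.1), then $\gamma$ is a nef divisor class with $\gamma^2\ge2$.*

*Proof.* (1) Put $N:=\mu_*M$. By the negativity lemma, $\mu^*N-M$ is effective and exceptional. Hence $NL^{n-1}=ML'^{\,n-1}$ and
$$N^2L^{n-2}=\mu^*N\cdot M\cdot L'^{\,n-2}\ge M^2L'^{\,n-2}\ge1.$$
We have $N\not\equiv0$ and $N\cdot\mu(C)=0$, so $N$ is not numerically proportional to $L$. The Hodge index inequality for the ample class $L$ is therefore strict:
$$(NL^{n-1})^2>L^n\cdot N^2L^{n-2}\ge1.$$

(2) Nefness was noted in (4.1). Put $e:=L^{n-2}F\ge1$, where $F$ is a general fiber. For every nef $\mathbb Q$-divisor $H$ on $Y$, the Hodge index inequality for $f'^*H$ and $L'$ reads $(H\gamma)^2\ge eL^nH^2$. In particular $H_0\gamma>0$ for $H_0$ ample.

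If $\gamma^2=0$, the choice $H=\gamma+sH_0$ gives $s^2(H_0\gamma)^2\ge2sH_0\gamma$, which fails for small $s>0$. So $\gamma^2>0$. Now apply (1) to $M:=f'^*\gamma$ and a curve in $F$. Such a curve exists since $\dim F=n-2\ge1$, and we have $M^2L'^{\,n-2}=e\gamma^2$ and $ML'^{\,n-1}=\gamma^2$. $\square$

(4.4) *Notation.* Let $\alpha:X\to A$ be the Albanese map, and put
$$W:=\alpha(X),\qquad q:=q(X),\qquad a:=\dim W,\qquad w:=\kappa(W).$$
Let $G$ be a very general fiber of the Stein factorization of $X\to W$, so that $\dim G=n-a$. Let $A_0$ be as in (1.8); it has dimension $a-w$.

Let $f:X\to Y_0$ be the fibration in the Stein factorization of $X\to W/A_0$, with very general fiber $F$, and fix a model of $f$. Then $\dim Y=w$, and $Y$ is of general type if $w>0$. The image of $Y$ generates $A/A_0$, so
$$q(Y)-w\ge q-a.$$
If $w=0$, then $q=a$, and we read $K_Y\gamma$ as $0$.

**Proposition 4.5.** *Assume that $w\le2$.*

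1. *$K_Y\gamma\ge2(q-a)$.*
2. *If $t\ge0$ is an integer and $K_G+tL_G$ is pseudoeffective, then $(K_X+tL)L^{n-1}\ge2(q-a)$, with strict inequality if $t>0$.*

*Proof.* (1) There is nothing to prove for $w=0$. If $w=1$, then $K_Y\gamma=(2g(Y)-2)L^{n-1}F\ge2(q(Y)-1)$. If $w=2$, then $K_Y\gamma\ge2(q(Y)-2)$ by (4.3;2) and (3.1). Now use (4.4).

(2) Suppose first that $a=w$. If $a=0$, then $G=X$ and $q=0$, and the weak inequality is clear. *Strictness is asserted, and will be used, only for $a\ge1$.* If $a=w\ge1$, then $F=G$, and the assertion follows from (4.2) and (1).

Let $a>w$. The manifold $F$ maps onto a translate of $A_0$. The base $T$ of a model of the Stein factorization of this map is generically finite over $A_0$, so $K_T$ is effective, and the very general fiber is $G$.

If $w=0$, then $F=X$, and (4.2) applied over $T$ gives the assertion. If $w>0$, then (1.7) applied over $T$ shows that $K_F+tL_F$ is pseudoeffective. We then apply (4.2) to $f$ and use (1). $\square$

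**Theorem 4.6.** *Let $(X,L)$ be a polarized manifold of dimension $n\ge3$ whose Albanese image $W$ satisfies $\kappa(W)\le2$.*

1. *If $K_X$ is pseudoeffective, then $K_XL^{n-1}\ge2(q(X)-\dim W)$.*
2. *If $\dim W\le2$ or $L^n\ge2$, then $g(X,L)\ge q(X)$.*

*Proof.* Part (1) is (4.5;2) with $t=0$. We prove (2).

If $a=0$, use (1.3;1). If $a=1$, then $\alpha$ is a fibration onto a smooth curve of genus $q$, and (1.3;3) applies.

Let $a\ge2$. By (1.3;2) we may take $t=n-a+1$ in (4.5;2). The hypothesis gives $(a-2)L^n\ge2(a-2)$. Hence
$$2g(X,L)-2=(K_X+(n-a+1)L)L^{n-1}+(a-2)L^n>2(q-a)+2(a-2)=2q-4.$$
Since $g(X,L)$ is an integer, $g(X,L)\ge q$. $\square$

## 5. The case $L^n=1$ and $\dim W=3$

**Theorem 5.1.** *Let $(X,L)$ be a polarized manifold of dimension $n\ge 3$ with $L^n=1$, whose Albanese image $W$ satisfies $\dim W=3$ and $\kappa(W)\le2$. Then $g(X,L)\ge q(X)$.*

*Proof.* We keep the notation of (4.4). Since $2g(X,L)-2=(K_X+(n-3)L)L^{n-1}+2$, it suffices to prove
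$$(K_X+(n-3)L)L^{n-1}>2(q-3).\tag{$\dagger$}$$
Fix a holomorphic $(3-w)$-form $\omega$ on $A$ whose restriction to $A_0$ is nonzero. We denote its pull-backs by the same letter.

(I) The case $n\ge4$.

If $(G,L_G)\not\simeq(\mathbb P^{n-3},\mathcal O(1))$, then $(\dagger)$ follows from (1.3;2) and (4.5;2) with $t=n-3$.

Otherwise, let $X\to Z_0$ be the fibration in the Stein factorization of $X\to W$. By flattening, there is a resolution $Z\to Z_0$ over which the normalization $V$ of the main component of $X\times_{Z_0}Z$ is equidimensional. We may assume that $Z\to Y$ is a morphism. By (1.9), $V=\mathbb P_Z(\mathcal E)$, where $\mathcal E$ has rank $n-2$ and $\mathcal O(1)$ is the pull-back $L_V$ of $L$. In particular $\mathcal E$ is nef.

Let $M$ be the pull-back of $\det\mathcal E$ to $V$. The Schur polynomials of a nef bundle are nonnegative [La, §8.3], so
$$M^2L_V^{n-2}=c_1(\mathcal E)^3\ge L_V^n=1.$$
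Applying (4.3;1) to a line in a general fiber of $V\to Z$, we get $ML_V^{n-1}\ge2$.

Exterior multiplication by $\omega$ gives a nonzero section of $K_{Z/Y}$, and $K_V+(n-2)L_V$ is the pull-back of $K_Z+\det\mathcal E$. Thus, by (4.5;1),
$$(K_X+(n-2)L)L^{n-1}\ge K_Y\gamma+ML_V^{n-1}\ge2(q-3)+2.$$
As $L^n=1$, this gives $(\dagger)$.

(II) The case $n=3$.

Exterior multiplication by $\omega$ gives a nonzero section of $K_{X'/Y}$. Let $R$ be its divisor, so that $K_XL^2=K_Y\gamma+RL'^{\,2}$. Suppose that $(\dagger)$ fails. By (4.5;1) we then have
$$K_Y\gamma=2(q-3),\qquad RL'^{\,2}=0.$$
Since $L$ is ample, $R$ is $\mu$-exceptional. So $\omega$ vanishes nowhere on $F$, and $F$ is étale over a translate of $A_0$. Hence $F$ is an abelian variety of dimension $3-w$, and $e:=L^{3-w}F$ is divisible by $(3-w)!$.

(II-1) If $w=0$, then $L^3\ge6$, a contradiction.

(II-2) If $w=1$, then $e\ge2$ and $g(Y)\ge2$. So $K_Y\gamma=2e(g(Y)-1)>2(g(Y)-1)\ge2(q-3)$, a contradiction.

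(II-3) If $w=2$, we use the following.

**Claim.** *$3\gamma^2=4e$.*

*Proof.* Let $y_1,y_2$ be local coordinates on $Y$, so that $R$ is the divisor of $dy_1\wedge dy_2\wedge\omega$. A prime divisor of $X'$ that is mapped to a point of $Y$ lies in $R$, and is therefore $\mu$-exceptional.

Let $v$ be the rational vector field that is tangent to the fibers and satisfies $\omega(v)=1$. It is regular outside $R$. Hence it is regular on $X$ in codimension one, and so everywhere on $X$.

Let $E$ be the identity component of the group of automorphisms of $X$ over $Y_0$. A regular vector field $v'$ tangent to the fibers equals $\omega(v')v$, and $\omega(v')$ is constant. So $\dim E=1$. The group $E$ acts on $A$ by translations, and this action is nontrivial because $\omega(v)=1$. Thus $E$ is an elliptic curve, and its image in $A$ is $A_0$.

Choose a homomorphism from $A$ onto an elliptic curve $E'$ that is nonzero on $A_0$. The map $X\to E'$ is $E$-equivariant, hence smooth. If $T$ is a connected component of a fiber, the action gives a finite étale morphism
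$$\pi:T\times E\to X,$$
say of degree $N$. All stabilizers lie in the finite kernel of $E\to E'$, so a general orbit is free, and it is a fiber of $f$. Therefore the induced rational map $T\dashrightarrow Y$ has degree $N$, and $T\times E=T\times_YX$ over a dense open set $U\subset Y$.

Let $p:T\times E\to T$ be the projection and put $\tilde\gamma:=p_*(\pi^*L)^2$. Let $\zeta_1,\zeta_2$ be a basis of $H^1(E,\mathbb Q)$ such that $\zeta_1\zeta_2$ is the class of a point. By the Künneth formula,
$$\pi^*L=D+\theta_1\zeta_1+\theta_2\zeta_2+e\,\zeta_1\zeta_2$$
with $D\in H^2(T,\mathbb Q)$ and $\theta_i\in H^1(T,\mathbb Q)$. It follows that
$$\tilde\gamma=2eD-2\theta_1\theta_2,\qquad N=(\pi^*L)^3=3eD^2-6D\theta_1\theta_2.$$
Since $(\theta_1\theta_2)^2=0$, we obtain $3\tilde\gamma^2=4eN$.

It remains to show that $\tilde\gamma^2=N\gamma^2$. Let $\sigma:T'\to T$ be a sequence of blowings-up such that the induced map $\psi:T'\to Y$ is a morphism. Let $C\subset X$ be a general complete intersection curve of members of a very ample multiple of $L$. It avoids any given closed set of codimension two, so we may regard it as a curve on $X'$.

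By the first paragraph of this proof, $f'(C)$ avoids the images of the curves contracted by $\psi$. Likewise $p(\pi^{-1}C)$ avoids the points over which $\sigma$ is not an isomorphism. Hence every component of the divisors $\psi^*f'_*C$ and $\sigma^*p_*\pi^*C$ dominates $f'(C)$, which meets $U$. The two divisors agree over $U$ by base change, so they are equal. Thus $\psi^*\gamma\equiv\sigma^*\tilde\gamma$, and the Claim follows. $\square$

By the Claim, the positive integer $\gamma^2$ is divisible by $4$. Since $Y$ is of general type, the strict form of (3.1) gives $K_Y\gamma>2(q(Y)-2)\ge2(q-3)$. This contradiction finishes the proof of (5.1). $\square$

**Corollary 5.2.** *Let $(X,L)$ be a polarized manifold of dimension $n\ge3$. Then $g(X,L)\ge q(X)$ in each of the following cases:*

1. *$n=3$ and $X$ is not of general type;*
2. *the Albanese image of $X$ has dimension at most two;*
3. *$0\le\kappa(X)\le2$ and $L^n\ge2$.*

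*Proof.* By (4.6) and (5.1), it is enough to check that $\kappa(W)\le2$. This is clear in case (2). In case (1) it holds because a threefold that dominates a threefold of general type is itself of general type. In case (3) we have $\kappa(W)=\dim Y\le\kappa(X)$, by Kawamata's addition theorem for fibrations over a base of general type [Ka]. $\square$

**Remark 5.3.** Equality occurs in both (4.6;2) and (5.1). Let $C$ be a smooth curve, $X$ its $n$-th symmetric product, and $L$ the class of the divisor of cycles containing a fixed point. Then $L$ is ample, $L^n=1$, and $g(X,L)=q(X)=g(C)$. For $n\ge3$ and $g(C)=2$ or $3$, the Albanese image is the Jacobian of $C$.

**Remark 5.4.** Our arguments do not decide Fujita's conjecture for surfaces of general type with $L^2=1$. For $n\ge3$ they do not decide it when $\kappa(W)\ge3$ and (2.4) does not apply, nor when $L^n=1$ and $\dim W\ge4$. In dimension three, the only case left is that in which $W$ is a threefold of general type.
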